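# A short proof of the speed of coming down from infinity for Ξ-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limic (2010) proved that the number of blocks $N_t$ of a regular Ξ-coalescent satisfies $N_t/v(t)\to1$ almost surely as $t\downarrow0$, where $v$ solves $v'=-\psi(v)$ from $v(0+)=\infty$. We give a short, self-contained proof. It applies Dynkin's formula once, to a quadratic function of a finite Markov chain, and uses only the first two moments of the binomial law. The proof includes the Λ-coalescent case of Berestycki, Berestycki and Limic, gives an explicit error bound, and does not need one of Limic's two hypotheses.

## 1. The theorem

Let $\Xi$ be a probability measure on $\Delta=\{x_1\ge x_2\ge\dots\ge0:\sum_i x_i\le1\}$. Write
$$
|x|=\sum_i x_i,\qquad \|x\|^2=\sum_i x_i^2,\qquad a=\Xi(\{0\}),\qquad \nu(dx)=\mathbf 1_{\{x\ne0\}}\frac{\Xi(dx)}{\|x\|^2}.
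$$
Thus $a+\int\|x\|^2\,\nu(dx)=1$.

The standard Ξ-coalescent [8] is a process of partitions of $\mathbb N$, started from singletons. Its restriction to $\{1,\dots,n\}$ is a finite Markov chain with two kinds of transitions.

* Each pair of blocks merges at rate $a$.
* At rate $\nu(dx)$, the blocks are coloured independently. A block gets colour $i$ with probability $x_i$ and stays uncoloured with probability $1-|x|$. Blocks of the same colour then merge.

Let $N^n_t$ be the number of blocks of this restriction, and $N_t$ the number of blocks of the whole partition. Then $N^n_t\uparrow N_t$ for all $t$ as $n\to\infty$. The coalescent *comes down from infinity* if almost surely $N_t<\infty$ for all $t>0$.

Put $\varphi(y)=e^{-y}-1+y$ and define
$$
\psi(q)=\frac{aq^2}{2}+\int\sum_i\varphi(qx_i)\,\nu(dx),\qquad
v(t)=\inf\Big\{s>0:\int_s^\infty\frac{dq}{\psi(q)}<t\Big\},
$$
with $\inf\emptyset=\infty$. The measure $\Xi$ is *regular* if
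$$
R:=a+\int|x|^2\,\nu(dx)<\infty .
$$
This is condition (R) of [5]. Every Λ-coalescent is regular, with $R=1$.

**Theorem 1.** *Suppose that $R<\infty$. Then, with the convention $\infty/\infty=1$,*
$$
\lim_{t\downarrow0}\frac{N_t}{v(t)}=1\quad\text{almost surely.}
$$
*The coalescent comes down from infinity if and only if $v(t)<\infty$ for one, equivalently all, $t>0$. Moreover, for $0<\varepsilon<1$ and $T>0$,*
$$
\mathbb P\Big((1-\varepsilon)v(t)\le N_t\le(1+\varepsilon)v(t)\ \text{ for all }0<t\le T\Big)\ \ge\ 1-\frac{4(1+R)T}{\varepsilon^2}. \tag{1}
$$

This contains the main result of [5], stated there as Theorems 1 and 10. That result also assumes that $\Xi$ gives no mass to $\Delta_f=\{x: x_1+\dots+x_m=1\text{ for some finite }m\}$.

## 2. Earlier proofs and what is new

Schweinsberg [8] gave criteria for a Ξ-coalescent to come down from infinity. Berestycki, Berestycki and Limic [2] found the speed for Λ-coalescents, and Limic [5] extended their method to regular Ξ-coalescents. Her proof studies $\log N_t$ and has four stages.

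1. It reduces to measures carried by $\{0<|x|\le1/4\}$. An atom at $0$ is treated separately.
2. It estimates the drift and variance of $\log N_t$ above a threshold $n_0$. This uses a binomial large deviation bound and further estimates from [2].
3. It combines Doob's inequality with a pathwise comparison lemma [2, Lemma 10].
4. It runs the argument a second time, with random time shifts of $v$, to reach the process started from infinity.

The same method is used in [6]. Bansaye [1] recovers the Λ-case from a general theory of perturbed non-expansive flows. He replaces the comparison lemma by stochastic calculus for a squared distance, with the Gronwall and Burkholder–Davis–Gundy inequalities, and he still works with $\log N_t$. The coupling with branching processes in [3] is specific to Λ-coalescents and gives weaker asymptotics. Limic and Talarczyk [7] study an integral equation for $N_t/v(t)$ in the Λ-case to obtain fluctuation results, taking the theorem of [2] as an input. I know of no proof for all regular $\Xi$ that is simpler than the one in [5].

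**What is new** is a proof that uses the test function $(b/v_n(t)-1)^2$, where $b$ is the number of blocks and $v_n$ solves $v_n'=-\psi(v_n)$ from $v_n(0)=n$. In [2, 5] the logarithm serves to turn the drift into the monotone function $\psi(q)/q$. Dividing by $v_n(t)$ has the same effect, and it lets us compute the generator exactly from two moments of the jumps.

As a result we need no truncation, threshold, large deviation bound, comparison lemma, stochastic integral or time shift. The cases $a=0$ and $a>0$ are handled together, as are finite and infinite $v$.

Several ingredients are borrowed. The use of the monotonicity of $\psi(q)/q$ comes from [2], and the functions $v_n$ appear in [5]. Squaring a distance to exploit a monotone drift is a standard Lyapunov idea, used in [1]. The elementary bounds of Step 1 are known in various forms; see for example [7, Lemma 2.1]. We prove all that we use, except for the following textbook fact.

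**Dynkin's formula.** Let $X$ be a continuous-time Markov chain on a finite set, with generator $L$ and a deterministic initial state. Let $f(t,b)$ be continuously differentiable in $t\ge0$ for each state $b$. Then for every bounded stopping time $\sigma$,
$$
\mathbb E f(\sigma,X_\sigma)=f(0,X_0)+\mathbb E\int_0^\sigma(\partial_t+L)f(t,X_t)\,dt .
$$

Section 3 is the complete proof of Theorem 1. Section 4 gives two extensions, which that proof does not use.

## 3. Proof of Theorem 1

The function $\varphi$ is convex, and $0<\varphi(y)\le y^2/2$ for $y>0$. Hence $\psi$ is convex, $\psi(0)=0$, and $0<\psi(q)\le q^2/2$ for $q>0$. In particular, $\psi(q)/q$ is nondecreasing and $\int_0^1dq/\psi(q)=\infty$. So we can define $v_n(t)\in(0,n]$ for all $t\ge0$ by
$$
\int_{v_n(t)}^n\frac{dq}{\psi(q)}=t .
$$
Then $v_n(0)=n$ and $v_n'=-\psi(v_n)$.

We also have $v_n(t)\uparrow v(t)$ for each $t>0$. Indeed, let $u(s)=\int_s^\infty dq/\psi(q)$. If $u$ is finite, then $v=u^{-1}$ is finite and continuous on $(0,\infty)$, and $v_n(t)=v(t+u(n))$. Otherwise $v\equiv\infty$, and $v_n(t)>s$ as soon as $\int_s^n dq/\psi(q)>t$.

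### Step 1. Two moments of the jumps

Let $r(b,k)$ be the rate at which $N^n$ jumps from $b$ to $b-k$, and set
$$
\gamma(b)=\sum_{k\ge1}k\,r(b,k),\qquad \beta(b)=\sum_{k\ge1}k^2\,r(b,k).
$$
We claim that for every integer $b\ge1$,
$$
0\le\psi(b)-\gamma(b)\le\frac b2,\qquad\beta(b)\le Rb^2. \tag{2}
$$

Colour $b$ blocks according to $x$. Let $Y_i\sim\mathrm{Bin}(b,x_i)$ be the number of blocks of colour $i$, and let $Y=\sum_iY_i\sim\mathrm{Bin}(b,|x|)$. The number of blocks lost is $D=\sum_i(Y_i-1)^+$, so
$$
\gamma(b)=a\binom b2+\int\mathbb E_x[D]\,\nu(dx),\qquad \beta(b)=a\binom b2+\int\mathbb E_x[D^2]\,\nu(dx).
$$

Since $\mathbb E_x(Y_i-1)^+=bx_i-1+(1-x_i)^b$, we get
$$
\psi(b)-\gamma(b)=\frac{ab}2+\int\sum_i\big(e^{-bx_i}-(1-x_i)^b\big)\,\nu(dx).
$$
The map $s\mapsto s^b$ is increasing and $b$-Lipschitz on $[0,1]$. So each summand lies between $0$ and $b\varphi(x_i)\le bx_i^2/2$, which proves the first part of (2).

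For the second part, $D\le(Y-1)^+$, so $\mathbb E_x[D^2]\le\mathbb E_x[Y(Y-1)]\le b^2|x|^2$.

### Step 2. The generator inequality

Fix $n$, let $L$ be the generator of $N^n$, and put
$$
f(t,b)=\Big(\frac b{v_n(t)}-1\Big)^2 .
$$
Write $w=v_n(t)$ and $z=b/w$. Since $w'=-\psi(w)$,
$$
\partial_tf=2z(z-1)\frac{\psi(w)}w .
$$
A jump of size $k$ changes $z$ to $z-zk/b$. Expanding the square gives
$$
Lf=-2z(z-1)\frac{\gamma(b)}b+z^2\frac{\beta(b)}{b^2}.
$$
Therefore
$$
(\partial_t+L)f=-2z(z-1)\Big(\frac{\psi(b)}b-\frac{\psi(w)}w\Big)+2z(z-1)\frac{\psi(b)-\gamma(b)}b+z^2\frac{\beta(b)}{b^2}.
$$
The first term is at most $0$, because $z-1$ has the sign of $b-w$ and $\psi(q)/q$ is nondecreasing. By (2), the second is at most $z^2$ and the third at most $Rz^2$. Hence
$$
(\partial_t+L)f\le(1+R)\,z^2. \tag{3}
$$

### Step 3. Stopping

Fix $0<\varepsilon<1$ and $T>0$, and let
$$
\tau_n=\inf\{t\ge0:|N^n_t/v_n(t)-1|\ge\varepsilon\}.
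$$
Before time $\tau_n$ we have $N^n_t/v_n(t)\le2$. On $\{\tau_n\le T\}$, right-continuity gives $f(\tau_n,N^n_{\tau_n})\ge\varepsilon^2$. As $f\ge0$ and $f(0,n)=0$, Dynkin's formula and (3) yield
$$
\varepsilon^2\,\mathbb P(\tau_n\le T)\le\mathbb E f\big(T\wedge\tau_n,N^n_{T\wedge\tau_n}\big)\le4(1+R)T. \tag{4}
$$

### Step 4. Letting $n\to\infty$

Let $G$ be the event that $\tau_n>T$ for infinitely many $n$. By (4),
$$
\mathbb P(G)\ge\limsup_n\mathbb P(\tau_n>T)\ge1-4(1+R)T/\varepsilon^2 .
$$
On $G$, for infinitely many $n$,
$$
(1-\varepsilon)v_n(t)\le N^n_t\le(1+\varepsilon)v_n(t)\quad\text{for all }t\le T.
$$
Since $N^n_t\uparrow N_t$ and $v_n(t)\uparrow v(t)$, this proves (1), whether or not $v$ is finite.

Now let $T\downarrow0$ in (1). Almost surely, for each $\varepsilon\in\{1/2,1/3,\dots\}$, we have $(1-\varepsilon)v(t)\le N_t\le(1+\varepsilon)v(t)$ for all small $t>0$.

If $v$ is finite, this says that $N_t/v(t)\to1$. Since $N$ is nonincreasing, it also follows that $N_t<\infty$ for all $t>0$.

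If $v\equiv\infty$, it says that $N_t=\infty$ for all small $t$. The ratio is then $\infty/\infty=1$, and the coalescent does not come down from infinity. ∎

## 4. Two extensions

### 4.1 Moments

The next result is proved for Λ-coalescents in [2, Theorem 2]. It is remarked in [5] that the argument carries over to regular $\Xi$. Here it follows by changing the exponent in $f$.

**Proposition 2.** *Suppose that $R<\infty$ and $v$ is finite. Let $S_T=\sup_{0<t\le T}|N_t/v(t)-1|$. Then $\mathbb E[S_T^d]\to0$ as $T\downarrow0$, for every $d>0$.*

*Proof.* Fix $p>\max(d,2)$. In Step 2, take $f=F(z)$ with $F(z)=|z-1|^p$, and put $m=\max(1,|z-1|)$. Then $z\le2m$, $|F'(z)|\le pm^{p-1}$, and $F''\le p^2m^{p-2}$ on $[0,z]$. Also $F'(z)$ has the sign of $z-1$. Taylor's formula and the argument of Step 2 give
$$
(\partial_t+L)f\le zF'(z)\Big(\frac{\psi(w)}w-\frac{\gamma(b)}b\Big)+\frac{p^2m^{p-2}}2\,z^2\,\frac{\beta(b)}{b^2}\le c\,m^p\le c\,(1+f),
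$$
where $c=p+2Rp^2$.

Define $\tau_n$ as before, now for any $\varepsilon>0$. Dynkin's formula for $e^{-ct}(1+f)$ at time $T\wedge\tau_n$ gives $1+\varepsilon^p\,\mathbb P(\tau_n\le T)\le e^{cT}$. As in Step 4, it follows that
$$
\mathbb P(S_T>\varepsilon)\le\min\{1,(e^{cT}-1)\varepsilon^{-p}\}.
$$
Integrating this tail bound gives $\mathbb E[S_T^d]\le\frac p{p-d}(e^{cT}-1)^{d/p}$. ∎

### 4.2 Some non-regular coalescents

Regularity was used only to bound $\beta(b)/b^2$, and a bound that is integrable along $v$ is enough. Define
$$
g_q(x)=\frac1q\sum_i\varphi(qx_i),\qquad\rho(q)=\int g_q(x)^2\,\nu(dx).
$$
Since $\varphi(y)\le\min(y,y^2/2)$, we have $g_q(x)\le\min(|x|,\,q\|x\|^2/2)$. In particular $\rho\le R$. The function $\varphi(y)/y$ increases, while $\varphi(y)/y^2=\int_0^1(1-s)e^{-sy}\,ds$ decreases. Hence $\rho$ is nondecreasing and $\rho(2q)\le4\rho(q)$.

**Proposition 3.** *Let $\Xi$ be any probability measure on $\Delta$ such that*
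$$
\int_1^\infty\frac{1+\rho(q)}{\psi(q)}\,dq<\infty. \tag{5}
$$
*Then $v$ is finite, and $N_t/v(t)\to1$ almost surely as $t\downarrow0$.*

*Proof.* Finiteness of $v$ is immediate from (5). We use the Efron–Stein inequality in the following form [4, Theorem 3.1]. If $D$ is a bounded function of $b$ independent variables, and $D_j$ is a bounded function of all but the $j$th, then $\operatorname{Var}D\le\sum_j\mathbb E(D-D_j)^2$.

In Step 1, let $D_j$ be the number of blocks lost when block $j$ is ignored. Then $D-D_j$ is the indicator that block $j$ shares a colour with another block. So $\operatorname{Var}_xD\le b(b-1)\|x\|^2$. Also $\mathbb E_xD\le b\,g_b(x)$. Together these give $\beta(b)\le b^2(1+\rho(b))$, so (3) holds with $1+R$ replaced by $2+\rho(b)$.

For $0<t<\tau_n$ we have $N^n_t\le2v(t)$, and hence $\rho(N^n_t)\le4\rho(v(t))$. Thus (4) becomes
$$
\varepsilon^2\,\mathbb P(\tau_n\le T)\le4\int_0^T\big(2+4\rho(v(t))\big)\,dt=4\int_{v(T)}^\infty\frac{2+4\rho(q)}{\psi(q)}\,dq .
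$$
The right side does not depend on $n$, and by (5) it tends to $0$ as $T\downarrow0$. Step 4 finishes the proof. ∎

**Example 1.** Condition (5) holds whenever $a>0$. Indeed, $\psi(q)\ge aq^2/2$, and
$$
\int_0^\infty\frac{\rho(q)}{q^2}\,dq\le\int\!\int_0^\infty\min\Big(\frac1{q^2},\frac{\|x\|^4}4\Big)\,dq\,\nu(dx)=\int\|x\|^2\,\nu(dx)\le1.
$$
This recovers the case of an atom at $0$ without regularity, which [5, Section 2.4] treats by a separate argument.

**Example 2.** Let $\Xi=(\Xi_1+\Xi_2)/2$, where $\Xi_1$ drives the Λ-coalescent with $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$ and $1<\alpha<2$. Let $\Xi_2$ be Schweinsberg's example [8]: for each $m\ge1$, it gives mass $2^{-m}$ to the point $x^{(m)}$ whose nonzero coordinates are $2^m-1$ copies of $2^{-m}$.

Then $\nu(\{x^{(m)}\})\in[1/2,1]$ and $|x^{(m)}|\ge1/2$, so $R=\infty$. On the other hand, $g_q(x^{(m)})\le\min(1,q2^{-m})$, so $\rho(q)=O(\log q)$ as $q\to\infty$. The Beta component gives $\psi(q)\ge c_\alpha q^\alpha$ for $q\ge1$, with $c_\alpha>0$. So (5) holds, and $v$ is the speed. This is one of the mixtures of a regular and a non-regular measure for which [5, Section 3.2] left the speed open.
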